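# The Cost of Causal Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Showing that one thing does *not* cause another is supposed to be the hard part. We study a sender who discloses variables to a receiver who allows for hidden confounders, and ask how many variables it takes to settle a causal claim. Suppose each variable has at most $\Delta$ direct causes. Then every claim that can be refuted at all can be refuted with $2\Delta+2$ additional variables, however large the world is, and this bound is exact. For fixed $\Delta$, every claim that can be proved at all can be proved with $O(\log n/\log\log n)$ of the $n$ available variables, and that many can be necessary already for $\Delta=2$. Both results extend to worlds with unobservable variables. For a receiver who cannot be deceived, ruling out causality has bounded cost and establishing it does not.

**JEL codes:** D83, C18

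**Keywords:** causal persuasion, causal discovery, hidden confounders, maximal ancestral graphs, verifiable disclosure

## 1 Introduction

A manufacturer says its pill *prevents* migraines. It adds that the pill does *not cause* the liver damage seen among its users. An agency says its campaign *drove* sales. Each speaker holds data on thousands of variables, and each listener will look at a handful. If the full data would settle the matter, can a handful settle it too? Which handful? And is it easier to establish a cause or to rule one out?

Burkovskaya and Starkov (2026), henceforth BS, pose these questions in a model where a sender chooses which variables to reveal. They show that one or two variables suffice when the world contains suitable independent causes. Without such causes, they give examples where arbitrarily many are needed, but no general bound. They also find that establishing a link is often easier than dispelling it. Their receiver, however, assumes that no variable has been withheld, and can therefore be talked into a link that does not exist.

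We answer these questions for arbitrary causal graphs and for a receiver who knows that variables may be missing. She accepts a statement only if it holds in every causal model, with any hidden variables, that matches the independences she has been shown. This is the standard of identification in constraint-based causal discovery. Our results are therefore also statements about how much of a dataset a causal conclusion really depends on.

The answers involve one parameter, the *width* $\Delta$ of the world. When all variables are observable, it is the largest number of direct causes of any variable.

Our first result is that refutation has bounded cost. If the full data show that $y$ does not cause $x$, then at most $2\Delta+2$ further variables show it, and no smaller bound holds (Theorem 1). The size of the world, the number of indirect confounders and the length of the inference chain play no role. The same variables work for every $x$ at once. As a consequence, any link that can be debunked in the model of BS can be debunked with $2\Delta+2$ variables. This removes the assumptions of simplicity, richness and suitable causes from their debunking theorem.

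Our second result is that proof has unbounded cost, which nevertheless grows very slowly. For each fixed $\Delta\ge2$, the worst-case number of variables needed to prove that $x$ causes $y$ is $\Theta(\log n/\log\log n)$ (Theorem 2). So every identifiable causal relation in a sparse world has a short certificate, and the asymmetry between proof and refutation runs opposite to the one in BS.

Section 2 reviews the literature and Section 3 gives an example. Section 4 sets up the model. Sections 5 and 6 contain the main results, and Section 7 applies them to the receivers of BS. Section 8 discusses the assumptions. The longer proofs are in Appendix A.

## 2 Related Literature

**Causal persuasion.** Spiegler (2016) introduced subjective causal graphs into economics. Eliaz and Spiegler (2020) and Schwartzstein and Sunderam (2021) study competing narratives and persuasion by models. We take the disclosure of whole variables from BS, who mention a receiver aware of hidden variables as a possible extension. The concern with how little hard evidence can carry a claim goes back to Glazer and Rubinstein (2006).

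**Identifiable causal relations.** Richardson and Spirtes (2002) and Zhang (2008) supply the theory of ancestral graphs and the complete orientation rules on which we build. Roumpelaki et al. (2016), Mooij and Claassen (2020), Chen et al. (2021), Fang et al. (2022) and Li et al. (2025) study how to recognize identifiable ancestral and non-ancestral relations. These papers ask *whether* a relation is identifiable. We ask how many variables are needed when it is. The set $D$ in Lemma 11 is a version of the critical set of Fang et al.

**Small certificates.** Cooper (1997) and Mani et al. (2006) give sound patterns on three or four variables, but these patterns miss many identifiable relations. The closest work is Claassen and Heskes (2011), who derive every invariant arrowhead by chaining two elementary inferences. Our Lemma 4 is a variant of their Lemma 7. Their chains can be arbitrarily long, and our contribution is to show that they can be bypassed. Kocaoglu (2023) restricts the size of conditioning sets, and Zhang, Shiragur and Uhler (2024) count the tests needed to verify a whole equivalence class. Neither bounds the number of variables behind a single conclusion. To our knowledge, both of our bounds are new even when every variable is observable.

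## 3 Illustrative example

A retailer sees that advertising $x$ and sales $y$ move together. In truth neither affects the other, and both respond to local conditions $c_1,\dots,c_m$. Road closures $z$ affect sales only. A lottery $\ell$ for advertising slots affects advertising only.

An agency discloses $z$. The retailer finds that $x$ and $z$ are independent but become dependent given $y$. If she believes that nothing is hidden, the only explanation is $x\to y\leftarrow z$, and she is deceived. If she allows for hidden variables, she concludes only that sales do not cause advertising, which is true.

An auditor now discloses $\ell$. The symmetric pattern shows that advertising does not cause sales. Two variables have ruled out both directions, and none of the $m$ confounders was revealed.

The example is easy because $z$ and $\ell$ are independent causes. In general, an independence may appear only after conditioning on other variables, and it may lie many steps away from $x$ and $y$. It then seems that everything along the way must be disclosed. We show that this is not so.

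## 4 Model

### 4.1 Setup

**The world.** The world is a directed acyclic graph (DAG) $G$ on a finite set $V\cup H$. The $n$ variables in $V$ can be disclosed, and those in $H$ cannot be observed by anyone. BS consider the case $H=\emptyset$. The data are Markov and faithful to $G$, so $u\perp v\mid W$ holds exactly when $W$ d-separates $u$ and $v$. We write $x\Rightarrow y$ if there is a directed path from $x$ to $y\neq x$.

**Definition 1 (Rivals and proof).** A *rival* of a disclosure $O\subseteq V$ is a DAG, on any finite set of variables containing $O$, that has the same d-separations among $O$ as $G$. The disclosure *proves* a statement if the statement is true in every rival. A statement is *provable* if $V$ proves it. The *cost* of a provable statement $x\Rightarrow y$ or $y\not\Rightarrow x$ is the least value of $|O\setminus\{x,y\}|$ over disclosures $O\supseteq\{x,y\}$ that prove it.

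Enlarging a disclosure can only remove rivals, so what has been proved stays proved.

**Players.** The sender knows $G$ and wants a statement accepted using as few variables as possible. The receiver is *wary*: she accepts exactly what the disclosure proves. Since $G$ is itself a rival, she is never wrong. Any rule based on the disclosed independences that accepts more is wrong in some world.

### 4.2 Width

**Definition 2 (Width).** A set $S\subseteq V$ is *inseparable* if $u\not\perp v\mid W$ for all distinct $u,v\in S$ and all $W$ with $S\setminus\{u,v\}\subseteq W\subseteq V\setminus\{u,v\}$. The *width* of the world is the largest size of an inseparable set, minus one.

If $H=\emptyset$, the width is the maximum in-degree of $G$. In general, it is one less than the largest size of a district (confounded component) of the ancestral graph on $V$ together with its parents; see Lemma 2. Out-degrees are unrestricted. Throughout, $\Delta\ge 2$ is an upper bound on the width. The receiver need not know it.

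### 4.3 Two inferences

A *test* is a triple $(u,v,W)$ with $u\perp v\mid W$. Its variables are $\{u,v\}\cup W$. The separator $W$ is *minimal* if no proper subset separates $u$ and $v$. A further variable $c$ *spoils* the test if $u\not\perp v\mid W\cup\{c\}$. The following facts are well known (see Claassen and Heskes, 2011, Lemma 2).

**Lemma 1.** *In any DAG with the stated independences and dependences:*

*(a) if $W$ is a minimal separator of $u$ and $v$, then every $w\in W$ has $w\Rightarrow u$ or $w\Rightarrow v$;*

*(b) if $c$ spoils a test, then $c$ causes none of its variables.*

*Proof.* Separation is decided in the moral graph of the ancestors of $\{u,v\}\cup W$. Hence the members of $W$ that are ancestors of $u$ or $v$ already separate, which gives (a). If $c$ were an ancestor of the test's variables, adding it to $W$ would leave that graph unchanged and preserve the separation. This gives (b). ∎

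## 5 Refuting causal claims

**Theorem 1.** *In a world of width at most $\Delta$, every $y\in V$ has a set $S_y\subseteq V$ of at most $2\Delta+2$ variables with the following property: whenever $y\not\Rightarrow x$ is provable, $S_y\cup\{x,y\}$ proves it.*

*For every $\Delta\ge2$, there is a world of width $\Delta$ with $H=\emptyset$ in which a provable statement $y\not\Rightarrow x$ has cost exactly $2\Delta+2$.*

*Proof.* See Appendix A.2. ∎

Consider first $H=\emptyset$. Among the graphs that fit the full data, take one in which $y$ has as many descendants as possible. The parents of $y$ screen it off from everything it cannot cause. The sender reveals them, at a cost of $\Delta$, and must then show that $y$ causes none of them.

In the harder case, the evidence for this is a distant collider whose implications reach $y$ through a long chain. We show that the parents of $y$ then form a minimal separator between $y$ and the top $e$ of the chain. If $y$ caused a parent, it would cause $e$ by Lemma 1(a). But $y$ spoils a test that contains $e$ and has at most $\Delta+2$ variables. The rest of the chain never has to be shown. With unobservable variables, the additional work is to show that confounded neighbors of $y$ can be handled inside its own district.

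**Example 1 (Every variable is needed).** List the variables $r_1,\dots,r_\Delta,q,q',p_1,\dots,p_\Delta$. Let $r_i\to r_j$ for $i<j$, and let $q$ and $q'$ both have parents $r_1,\dots,r_\Delta$. Let each $p_i$ have as parents the $\Delta$ variables preceding it in the list. Finally, let $x$ and $y$ both have parents $p_1,\dots,p_\Delta$. Then $y\not\Rightarrow x$ is provable, but not if any one of the $2\Delta+2$ listed variables is withheld.

## 6 Proving causal claims

A proof of $x\Rightarrow y$ is also a proof of $y\not\Rightarrow x$, so establishing a cause is never cheaper than refuting its reverse. The next theorem says how much more expensive it can be. Let $L=L(n)$ be the least integer $L\geq 2$ with $L^L>n$, so that $L\sim\log n/\log\log n$.

**Theorem 2.** *In a world of width at most $\Delta$ with $n$ disclosable variables, every provable statement $x\Rightarrow y$ has cost $O(2^\Delta\Delta^4L)$, with an absolute implied constant.*

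*For every $g\ge3$, there is a world of width $2$ with $H=\emptyset$ and at most $2g^g$ variables in which a provable statement $x\Rightarrow y$ has cost at least $g-1$.*

*Hence, for every fixed $\Delta\ge2$, the worst-case cost of proof is $\Theta(\log n/\log\log n)$.*

*Proof.* See Appendix A.3. ∎

The sender has two moves. He can *step* along one link, which costs about $\Delta$ variables. Or he can *jump* straight to $y$ from a variable with few relevant children, by disclosing a separator around it. If no jump is cheap, the set of variables within reach multiplies with each step, because in-degrees are bounded. It cannot multiply by $L$ for $L$ rounds, so a cheap jump becomes available. The lower bound comes from a world in which this tradeoff binds.

**Example 2 (A tree with a spine).** Take the complete $g$-ary tree with levels $0,\dots,g$, directed away from its root $x$. Number its vertices in breadth-first order, and link each vertex to the next one. Let $y$ be the last vertex. Every variable has at most two parents, and $x\Rightarrow y$ is provable. However, a small disclosure skips some level entirely. The receiver then cannot tell whether the variables above that level cause those below it or are merely confounded with them.

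Together, the theorems show that identification is a property of small marginals. At bounded width, every identifiable non-ancestral relation is identified by a marginal of constant size. Every identifiable ancestral relation is identified by a marginal on $O(\log n/\log\log n)$ variables.

## 7 Applications

### 7.1 Debunking

In BS, a *consistent model* for $O$ is a rival whose variable set is $O$ itself. A disclosure *debunks* the link $y\to x$ if no consistent model has $y\Rightarrow x$. Their *sophisticated* receiver accepts $x\Rightarrow y$ if consistent models exist and all of them have $x\Rightarrow y$.

**Proposition 1.** *Suppose $O$ admits a consistent model. Then $O$ debunks $y\to x$ if and only if it proves $y\not\Rightarrow x$. If $x$ and $y$ are adjacent in that model, both are equivalent to the sophisticated receiver accepting $x\Rightarrow y$.*

*Proof.* Consistent models are rivals, which gives one direction. Conversely, suppose some rival has $y\Rightarrow x$, and apply Appendix A.1 with $O$ in place of $V$. The graph $M_y$ defined there has $y\Rightarrow x$. Its bidirected edges would occur in every equivalent graph, including a DAG, so it has none. It is therefore a consistent model. For the last claim, all consistent models have the same adjacencies. ∎

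So the cheap persuasion in BS is, from the wary receiver's point of view, a refutation of the reverse direction.

**Corollary 1.** *Let $H=\emptyset$ and let in-degrees be at most $\Delta$. A link $y\to x$ in the receiver's model can be debunked by a disclosure admitting a consistent model if and only if $y\not\Rightarrow x$ is provable. In that case, at most $2\Delta+2$ new variables debunk it, whichever variables she already knows.*

This follows from Proposition 1 and Theorem 1, since $V$ admits a consistent model. As in Theorem 3 of BS, the small disclosure need not come with a consistent replacement model.

### 7.2 Inoculation

BS observe that early evidence can protect a receiver against later narratives. Theorem 1 bounds the price of complete protection for a given variable. Once $S_y$ is public, every refutable story of the form "$y$ causes $x$" is refuted as soon as $x$ is presented. The sender of $S_y$ does not need to anticipate which $x$ a later sender will choose.

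## 8 Discussion

**The receiver uses independences only.** As in BS, she sees exact independences and makes no assumptions about functional forms. Other features of the distribution could make more statements provable, and our lower bounds do not cover such arguments.

**Dependence on the width.** Theorem 1 is exact in $\Delta$. Theorem 2 is sharp in $n$, but we do not claim that the factor $2^\Delta\Delta^4$ is necessary.

**Worst cases.** Both theorems concern worst-case costs at a given width. They do not conflict with the results of BS on dispelling a link, which concern a different receiver.

## 9 Conclusion

A listener who allows for hidden variables does not need to see much data. In a sparse world, a bounded number of variables refutes whatever can be refuted, and fewer than logarithmically many prove whatever can be proved. Of the two tasks, only proof becomes harder as the world grows.

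## Appendix A: Proofs

### A.1 Technical graph terminology

We use maximal ancestral graphs (MAGs) with directed and bidirected edges. The symbol $u\ast\!\!\to v$ stands for $u\to v$ or $u\leftrightarrow v$; in either case $v$ is not an ancestor of $u$. Vertices joined by $\leftrightarrow$ are *spouses*. We write $\mathrm{pa}(v)$ for the parents of $v$, and $X+c$, $X-c$ for adding and removing an element.

The ancestor and descendant sets $\mathrm{An}$ and $\mathrm{De}$ include the vertices themselves, and $v$ *reaches* $w$ if $v\in \mathrm{An}(w)$. A set $X$ is *ancestral* if $\mathrm{An}(X)=X$. A *last* element of a set has no strict descendant in that set. A path $(u,v,w)$ is *unshielded* if $u$ and $w$ are nonadjacent. A path is *uncovered* if all its consecutive triples are unshielded.

For ancestral $X$ and $v\in X$, the *district* of $v$ in $X$ consists of the vertices joined to $v$ by bidirected paths within $X$, including $v$. The *family* $F_X(v)$ is this district together with its parents, and $F(v)=F_V(v)$. The *augmented graph* $X^a$ joins two vertices if they lie in a common family. Equivalently, they are joined in $X$ by a path whose interior vertices are all colliders. The closed neighborhood of $v$ in $X^a$ is the union of $F_X(w)$ over $w=v$ and the children $w$ of $v$ in $X$.

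A path $(d,q_1,\dots,q_r,v,w)$ with $r\ge1$ is *discriminating* for $v$ if $d$ and $w$ are nonadjacent and each $q_i$ is a collider on the path and a parent of $w$. By induction along the path, every separator of $d$ and $w$ contains all the $q_i$, and contains $v$ exactly when $v$ is a non-collider.

We use the following published results.

**(K1)** (Richardson and Spirtes, 2002.) A DAG or MAG induces, on any subset of its variables, a MAG with the same separations and ancestral relations. Every MAG is induced by some DAG. Two vertices are adjacent exactly when no set separates them. An ancestral graph is maximal exactly when no nonadjacent $u,v$ are adjacent in $\mathrm{An}(u,v)^a$.

**(K2)** We have $u\perp v\mid W$ if and only if $W$ separates $u$ from $v$ in $\mathrm{An}(\{u,v\}\cup W)^a$ (Richardson and Spirtes, 2002). Equivalently, there is no *open walk* from $u$ to $v$: one whose collider occurrences are in $W$ and whose other interior occurrences are not (van der Zander et al., 2019).

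**(K3)** (Spirtes and Richardson, 1997.) Two MAGs are Markov equivalent if and only if they have the same adjacencies, the same unshielded colliders, and the same collider status for $v$ on every path that is discriminating for $v$ in both.

Let $\mathcal M$ be the equivalence class of the MAG that $G$ induces on $V$. By (K1), an ancestral statement is provable exactly when it holds throughout $\mathcal M$. The partial ancestral graph $P$ shows the edge marks that are *invariant* in $\mathcal M$, and circles elsewhere. A path in $P$ is *potentially directed* (p.d.) if no edge has an arrowhead pointing back toward its start.

**(K4)** (Zhang, 2008, without selection variables.) Starting from circles, rules R0–R4 below place all invariant arrowheads. Rules R8–R10 then place the remaining invariant tails. We omit side conditions requiring that a mark is still a circle.

- R0. Orient all unshielded colliders.
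- R1. If $e\ast\!\!\to v$ and $(e,v,w)$ is an unshielded non-collider, orient $v\to w$.
- R2. If $a\to b\ast\!\!\to c$ or $a\ast\!\!\to b\to c$, and $a,c$ are adjacent, orient $a\ast\!\!\to c$.
- R3. If $(a,b,c)$ is an unshielded collider, $(a,d,c)$ is a non-collider, and $d,b$ are adjacent, orient $d\ast\!\!\to b$.
- R4. If the marks already placed make $(d,q_1,\dots,q_r,v,w)$ discriminating, orient $v\to w$ when $v$ is a non-collider, and $q_r\leftrightarrow v\leftrightarrow w$ otherwise.
- R8. If $v\circ\!\!\to w$ and $v\to u\to w$, orient $v\to w$.
- R9. If $v\circ\!\!\to w$ and an uncovered p.d. path from $v$ to $w$ has its second vertex distinct from and nonadjacent to $w$, orient $v\to w$.
- R10. If $v\circ\!\!\to w$, $u\to w\leftarrow u'$, and uncovered p.d. paths from $v$ to $u$ and to $u'$ have distinct nonadjacent second vertices, orient $v\to w$.

**(K5)** (Zhang, 2008, Section 4 and Lemma B.1.) The edges of $P$ with two circles form a chordal graph. Orienting it acyclically without unshielded colliders, and turning each $\circ\!\!\to$ into $\to$, gives a member of $\mathcal M$. Every p.d. path has a subsequence that is an uncovered p.d. path with the same endpoints.

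Call the members obtained in (K5) *canonical*. Their bidirected edges are invariant. By maximum cardinality search (Tarjan and Yannakakis, 1984), any clique of the chordal graph can be placed first in the orientation, in any order. Let $M_w$ be a canonical MAG with $w$ placed first, so that all its arrowheads at $w$ are invariant.

Every uncovered p.d. path from $w$ is directed in $M_w$, since its first edge leaves $w$ and it has no colliders. Hence three conditions are equivalent: $w$ reaches $z$ in some member of $\mathcal M$; a p.d. path leads from $w$ to $z$; and $w$ reaches $z$ in $M_w$. We then call $w$ a *possible ancestor* of $z$. This relation is transitive.

**Lemma 2.** *Let $M\in\mathcal M$.*

*(i) The width equals $\max_v|F(v)|-1$.*

*(ii) If $u,v$ are nonadjacent and $u\notin \mathrm{An}(v)$, then $F_A(u)-u$ contains a minimal separator of $u$ and $v$, where $A=\mathrm{An}(u,v)$. So every nonadjacent pair has a minimal separator of size at most $\Delta$.*

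*(iii) (Step.) If $(p,v,w)$ is an unshielded non-collider, then some $\Delta+2$ or fewer variables prove "$v\Rightarrow p$ or $v\Rightarrow w$".*

*Proof.* (i) By (K2), $S$ is inseparable exactly when it is a clique in $\mathrm{An}(S)^a$. Every family is such a set. Conversely, such a set lies in $F(q)$ for any last element $q$ of it.

(ii) The vertex $u$ has no child in $A$, so its neighbors in $A^a$ are $F_A(u)-u$. By maximality they do not include $v$, so they separate $u$ from $v$.

(iii) Every separator of $p$ and $w$ contains $v$. Apply (ii) and Lemma 1(a). ∎

### A.2 Proof of Theorem 1

We first classify invariant arrowheads. We then show that bidirected edges can be certified within their own district, and finally assemble the disclosure.

Fix a canonical $M$. Write $b\prec c$ if $c$ spoils some test $(u,v,W)$ with $|W|\le\Delta$ and $b\in \mathrm{An}(\{u,v\}\cup W)$. By Lemma 1(b), $b\prec c$ implies $c\notin \mathrm{An}(b)$.

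#### A.2.1 Two kinds of arrowheads

**Lemma 3.** *(i) If $c$ spoils a test, so does every descendant of $c$. Hence $b\prec c$ implies $b'\prec c'$ for all $b'\in \mathrm{An}(b)$ and $c'\in \mathrm{De}(c)$.*

*(ii) Suppose $c$ spoils $(u,v,W)$, and $b\in \mathrm{An}(\{u,v\}\cup W)$ is adjacent to $c$. Then $b$ is a variable of the test, or $c$ spoils one of $(u,b,W)$ and $(v,b,W)$.*

*(iii) If $e\ast\!\!\to c\leftarrow\!\!\ast\, b$ is unshielded, then $b\prec c$.*

*Proof.* Let $X=\mathrm{An}(\{u,v\}\cup W)$. Then $c\notin X$.

(i) Some path from $u$ to $v$ in $\mathrm{An}(X+c)^a$ avoids $W$. A strict descendant $c'$ of $c$ lies outside $\mathrm{An}(X+c)$, so this path persists in $\mathrm{An}(X+c')^a$ and avoids $W+c'$.

(ii) Suppose $b$ is not a variable of the test. In $X^a$, the set $W$ separates $b$ from $u$ or from $v$, say from $u$. Then $u\perp b\mid W$. A walk from $u$ to $v$ that is open given $W+c$ must visit $c$, as a collider. Cut it at its first visit and append $c\leftarrow\!\!\ast\, b$. The result is open given $W+c$.

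(iii) The vertex $c$ spoils $(e,b,W)$ for every separator $W$. Apply Lemma 2(ii). ∎

**Lemma 4.** *If $b\ast\!\!\to c$ has an invariant arrowhead at $c$, then either $b\prec c$, or both of the following hold: $b\to c$ in $M$, and some $e$ nonadjacent to $c$ has $e\ast\!\!\to b$ with an invariant arrowhead at $b$. In particular, $b\leftrightarrow c$ in $M$ implies $b\prec c$.*

*Proof.* Call an arrowhead *good* if it satisfies the conclusion. We first show:

$(\dagger)$ If $a\ast\!\!\to b$ is good, $b\to c$ in $M$, and $a,c$ are adjacent, then $a\ast\!\!\to c$ is good.

If $a\prec b$, then $a\prec c$. Otherwise $a\to b$, hence $a\to c$, and some $e$ nonadjacent to $b$ has an invariant arrowhead $e\ast\!\!\to a$. If $e$ is nonadjacent to $c$, we are done. If it is adjacent, then $e\ast\!\!\to c\leftarrow b$ is unshielded. So $b\prec c$, and thus $a\prec c$.

Now use induction on the order in which R0–R4 place arrowheads.

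- R0 is covered by Lemma 3(iii), and R1 gives the second alternative.
- In R2, the case $a\ast\!\!\to b\to c$ is $(\dagger)$. In the case $a\to b\ast\!\!\to c$, either $b\prec c$ and so $a\prec c$, or $b\to c$ in $M$ and $(\dagger)$ applies.
- In R3, $b$ spoils a test $(a,c,W)$ with $|W|\le\Delta$, and $d\in \mathrm{An}(a,c)$. So $d\prec b$.
- In R4, the arrowhead at $w$ is good by $(\dagger)$ applied to $v\ast\!\!\to q_r\to w$. If $v$ is a collider, it spoils every test $(d,w,W)$, and $q_r\in W$. So $q_r\prec v$ and $w\prec v$. ∎

#### A.2.2 Tests inside a district

**Lemma 5.** *Let $X$ and $X+c$ be ancestral, with $c\notin X$. Put $Q=F_{X+c}(c)-c$ and $B=\mathrm{An}(Q)$. If $Q$ is not a clique in $B^a$, then for every last element $q$ of $Q$, the vertex $c$ spoils a test with variable set $Q\cup F_B(q)$.*

*Proof.* Since $F_B(q)$ is a clique in $B^a$, some $q'\in Q$ lies outside it. Let $W=(Q\cup F_B(q))\setminus\{q,q'\}$. This set contains all neighbors of $q$ in $B^a$, so $q\perp q'\mid W$. In $(B+c)^a$, the vertices $q$ and $q'$ are adjacent, as both belong to the family of $c$. ∎

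**Lemma 6.** *If $s\leftrightarrow c$, then $c$ spoils a test whose variables lie in $F(c)$ and have $s$ among their ancestors.*

*Proof.* Fix $s$ and use induction on $c$ in a topological order.

Suppose some parent $p$ of $c$ is not in $\mathrm{An}(s)$. Note that $s\notin \mathrm{An}(p)$. If $p$ and $s$ are nonadjacent, they have a separator inside $F(s)=F(c)$, and $c$ spoils the resulting test. If they are adjacent, then $s\leftrightarrow p$ and $F(p)=F(c)$. The inductive hypothesis for $p$ and Lemma 3(i) give the claim.

Now suppose $\mathrm{pa}(c)\subseteq \mathrm{An}(s)$. By Lemma 4, $c$ spoils a test whose ancestral closure $X$ contains $s$. Then $X+c$ is ancestral. Any edge of $(X+c)^a$ between vertices of $X$ that is missing from $X^a$ has both ends in $Q=F_{X+c}(c)-c$. Since $c$ spoils the test, such an edge exists. So $Q$ is not a clique in $X^a$, nor in $\mathrm{An}(Q)^a$.

Choose a last element $q$ of $Q$ that $s$ reaches. It is not a parent of $c$, because $s\leftrightarrow c$. It is not a parent of any member of $Q$, because it is last. Hence $q$ lies in the district of $c$, and the test from Lemma 5 lies in $F(c)$. ∎

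#### A.2.3 The upper bound

Take $M=M_y$, and let $I$ be the set of parents and spouses of $y$. All arrowheads at $y$ are invariant, and $y\not\Rightarrow x$ is provable exactly when $x\notin \mathrm{De}(y)$.

**Step 1: Reduction.** It suffices to find $O\supseteq F(y)$ with $|O-y|\le2\Delta+2$ that proves $y\not\Rightarrow p$ for all $p\in I$.

Indeed, let $x\notin \mathrm{De}(y)$ and put $O_0=\{x,y\}\cup(F(y)\setminus \mathrm{De}(y))$. Suppose a rival of $O+x$ has a directed path from $y$ to $x$. Let $z$ be its first vertex in $O_0-y$. No subset of $O_0$ separates $y$ and $z$. By Lemma 2(ii), they are adjacent in $M$. Since $z\notin \mathrm{De}(y)$, we get $z\in I$, a contradiction.

Say that a test *serves* $h$ if $y$ spoils it and $h$ is an ancestor of one of its variables. By Lemmas 3(ii) and 1(b), if $O\supseteq F(y)$ contains a test serving $p\in I$, then $O$ proves $y\not\Rightarrow p$. By Lemma 6, $F(y)$ contains a test serving each spouse of $y$. It remains to handle the parents.

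**Step 2: Some parent $p$ has $p\not\prec y$.** We use the following observation.

$(\ddagger)$ If $b\to c$ and $b\not\prec c$, then every other $s$ with $s\ast\!\!\to c$ is adjacent to $b$, and every spouse of $c$ is a spouse of $b$.

The first part is Lemma 3(iii). For a spouse $s$ of $c$, the edge $s\to b$ would give $s\in \mathrm{An}(c)$. The edge $b\to s$ would give $b\prec c$, because $s\prec c$.

Choose $p$ last among the parents with $p\not\prec y$. By Lemma 3(i), $p$ is last in $\mathrm{pa}(y)$. By $(\ddagger)$, every other parent $p'$ has $p'\ast\!\!\to p$.

Put $y_0=y$ and $y_1=p$. Apply Lemma 4 repeatedly; by acyclicity the process stops. It gives a path
$$y_r\ast\!\!\to y_{r-1}\to\dots\to y_1\to y_0,\qquad r\ge2,$$
that is uncovered and satisfies $y_r\prec y_{r-1}$ and $y_i\not\prec y_{i-1}$ for $1\le i<r$.

This path has no chord. Suppose $y_j$ is adjacent to $y_i$ with $i\le j-2$, and take $i$ as large as possible. Then $i\le j-3$, and $y_j\ast\!\!\to y_i\leftarrow y_{i+1}$ is unshielded. This contradicts $(\ddagger)$.

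By Lemma 3(ii), $y_{r-1}$ spoils a test whose variable set $T$ contains $y_r$ and has $|T|\le\Delta+2$. The vertex $y$ spoils it too. Put $O=F(y)\cup T$. Then $|O-y|\le2\Delta+2$, and $O$ proves $y\not\Rightarrow y_r$.

*Claim.* Let $2\le i\le r$. If $i=2$, or if $\mathrm{An}(y_i)$ contains no spouse of $y$, then some minimal separator $Z\subseteq F(y)$ of $y$ and $y_i$ contains $\mathrm{pa}(y)$.

Take $Z\subseteq F_A(y)-y$ as in Lemma 2(ii), with $A=\mathrm{An}(y,y_i)$. Each parent $p'$ is adjacent to $y_2$ in $A^a$, either directly or through the collider $p$. So $y,p',y_2,\dots,y_i$ is a path in $A^a$. If $i=2$, it forces $p'\in Z$. Otherwise $Z\subseteq \mathrm{pa}(y)$, and $p'$ is the only parent of $y$ on the path, so again $p'\in Z$. This proves the claim.

For such an index $i$, Lemma 1(a) shows that a rival with $y\Rightarrow p'$ has $p'\Rightarrow y_i$, and therefore $y\Rightarrow y_i$. It thus suffices that $O$ contains $y_i$ and proves $y\not\Rightarrow y_i$ for one index covered by the claim. We can take $i=r$ unless $r\ge3$ and some spouse $t$ of $y$ lies in $\mathrm{An}(y_r)$.

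In that remaining case, repeated use of $(\ddagger)$ gives $t\leftrightarrow y_{r-1}$, so $y_{r-1}\in F(y)$. In $\mathrm{An}(y,y_r)^a$, the vertex $y_{r-1}$ is adjacent to $y_r$ and, through $t$, to $y$. Hence it belongs to a minimal separator of $y$ and $y_r$ inside $F(y)$. The test $T$ shows $y_{r-1}\not\Rightarrow y_r$. So $O$ proves $y_{r-1}\Rightarrow y$, and hence $y\not\Rightarrow y_{r-1}$. Take $i=r-1$. The claim covers this index because no spouse of $y$ is an ancestor of $y$.

**Step 3: Every parent $p$ has $p\prec y$.** A test serving $h$ also serves the ancestors of $h$. So it suffices to serve the set $K$ of parents of $y$ that are last in $I$. If $|K|\le1$, add at most one test, with at most $\Delta+2$ variables, to $F(y)$.

Suppose $|K|\ge2$. For distinct $h,h'\in K$, some test inside $F(h)+h'$ serves $h$. If they are nonadjacent, this follows from Lemma 2(ii), as $y$ is a common child. If they are adjacent, then $h\leftrightarrow h'$, and it follows from Lemmas 6 and 3(i). There are three cases.

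1. *The vertex $y$ has a spouse $s$.* If $h\in K$ is nonadjacent to $s$, then a separator of $s$ and $h$ inside $F(s)=F(y)$ gives a test serving $h$. Otherwise $h\leftrightarrow s$, so $F(h)+h'\subseteq F(y)$. Thus $O=F(y)$ works.
2. *The vertex $y$ has no spouse, and $\mathrm{pa}(y)$ is not a clique in $\mathrm{An}(\mathrm{pa}(y))^a$.* Lemma 5 gives a single test, with at most $2\Delta$ variables, that contains all parents and is spoiled by $y$.
3. *The vertex $y$ has no spouse, and $\mathrm{pa}(y)$ is such a clique.* Fix $h\in K$. Then $\mathrm{pa}(y)\subseteq F(h)$. The other members of $K$ are last, so they lie in the district of $h$. Thus $O=F(h)+y$ works.

In every case $|O-y|\le 2\Delta+2$, and $O$ does not depend on $x$. ∎

#### A.2.4 The lower bound

Let $G$ be as in Example 1, with $R=\{r_1,\dots,r_\Delta\}$. Its maximum in-degree is $\Delta$.

The vertex $y$ spoils $(q,q',R)$, so $y\not\Rightarrow q'$ is provable. Since $q'\to p_i\to y$ for each $i$, the set $\{p_1,\dots,p_\Delta\}$ is a minimal separator of $q'$ and $y$. By Lemma 1(a), $y\not\Rightarrow p_i$ is provable for each $i$. The same set separates $x$ and $y$, so $y\not\Rightarrow x$ is provable.

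Suppose some $p_i$ is withheld. Then $G$ with the extra edge $y\to x$ is a rival. To see this, use (K2). If an independence statement involves both $x$ and $y$, the new edge is redundant given the path through $p_i$. If it involves $x$ but not $y$, the moral graph gains the vertex $y$, whose neighbors already form a clique. Other statements are unaffected.

Suppose instead that a member of $R\cup\{q,q'\}$ is withheld. Let $G^\circ$ be $G$ with the extra edge $q\to q'$. For any statement involving a variable outside $R\cup\{q,q'\}$, the two graphs have the same moral graph, because $p_1$ is a common child of $q$ and $q'$. Within $R\cup\{q,q'\}$, they differ only on $q\perp q'\mid R$. So $G^\circ$ is a rival. It is connected and has no unshielded colliders. It is therefore equivalent to a DAG whose only source is $y$, and that DAG has $y\Rightarrow x$. ∎

### A.3 Proof of Theorem 2

We first show how to follow one uncovered path to $y$ cheaply. We then show that a bounded case distinction forces every rival onto such a path.

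We say that $m$ variables *yield* "if $\alpha$ then $\beta$" when some set of at most $m$ variables proves this implication. Such implications can be chained by taking unions of the sets. By Lemma 2(iii), for an unshielded non-collider $(p,v,w)$, $O(\Delta)$ variables yield "if $v\not\Rightarrow p$ then $v\Rightarrow w$". We call this a *step*. Its conclusion implies $w\not\Rightarrow v$, so steps can be repeated along an uncovered path without colliders.

#### A.3.1 Following a path

Fix a canonical $M$, and put $A=\mathrm{An}(y)$. An edge $u\to j$ with $j\in A$ is *clean* if no strict descendant of $j$ in $A$ is adjacent to $u$.

**Lemma 7.** *Let $p\ast\!\!\to c\to c^+$ be unshielded, with $c^+\in A$. There is a clean edge $c\to c'$ such that $O(\Delta)$ variables yield "if $c\not\Rightarrow p$ then $c'\not\Rightarrow c$".*

*Proof.* Let $c'$ be last among the children of $c$ in $\mathrm{De}(c^+)\cap A$. Then $c\to c'$ is clean. If $p$ and $c'$ are nonadjacent, take a step.

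Otherwise $p\ast\!\!\to c'$ and $c'\ne c^+$. Let $W$ be a minimal separator of $p$ and $c^+$ with $|W|\le\Delta$. It contains $c$. It lies in $\mathrm{An}(p,c^+)$, so it contains no descendant of $c^+$. The path $p\ast\!\!\to c'\leftarrow\dots\leftarrow c^+$ is therefore open given $W+c'$. So $c'$ spoils a test containing $c$, and Lemma 1(b) applies. ∎

**Lemma 8.** *If $u_0\to j_0$ is clean, then $O(\Delta^4L)$ variables yield "if $j_0\not\Rightarrow u_0$ then $j_0$ reaches $y$".*

*Proof.* Consider any clean edge $u\to j$, and let $\mathrm{Ch}$ be the set of children of $j$ in $A$. For each $c\in \mathrm{Ch}$, the triple $(u,j,c)$ is unshielded. So one step yields "if $j\not\Rightarrow u$ then $j\Rightarrow c$".

Call $c\in \mathrm{Ch}$ an *exit* of $j$ if there is an unshielded triple $p\ast\!\!\to c\to c^+$ with $c^+\in A$ and with $p=j$ or $p\prec c$.

*Moving through an exit.* Let $c$ be an exit, and suppose a rival has $j\not\Rightarrow u$. With $O(\Delta)$ variables we obtain $j\Rightarrow c$ and $c\not\Rightarrow p$; for $p\prec c$ we use Lemma 3(ii). Lemma 7 gives a clean edge $c\to c'$ and the conclusion $c'\not\Rightarrow c$. We also obtain $j\Rightarrow c'$, either because $c'\in \mathrm{Ch}$ or by a step along $(j,c,c')$. So for $O(\Delta)$ variables we can move from the clean edge $u\to j$ to the clean edge $c\to c'$.

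*Finding a vertex with few exits.* Let $R_i$ be the set of heads of clean edges attainable from $u_0\to j_0$ in at most $i$ moves. Each $c'$ arises from at most $\Delta^2$ pairs $(j,c)$, because $j\to c\to c'$. If every member of $R_{L-1}$ had at least $L\Delta^2$ exits, then $|R_{i+1}|\ge L|R_i|$ for all $i<L$. This would give $|R_L|\ge L^L>n$.

So with $O(\Delta L)$ variables we arrive at a clean edge $u\to j$ whose set $E$ of exits has $|E|<L\Delta^2$. If $j=y$ or $y\in \mathrm{Ch}$, we are done, using at most one more step. Assume neither holds. Let $N$ be the closed neighborhood of $j$ in $A^a$, and put
$$C=\{j\}\cup(\mathrm{Ch}\setminus E),\qquad Z=N\setminus C.$$

*The set $Z$ is small.* Let $z\in Z\setminus(F(j)\cup E)$. Then $z$ is nonadjacent to $j$, and $z\in F(c)-c$ for some $c\in \mathrm{Ch}$. If $c$ has a spouse, let $s$ be one. Otherwise $z\to c\leftarrow j$ is unshielded, and we let $s=z$. In both cases $s\prec c$, $s$ is adjacent to $c$, and $z\in F(s)$.

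Let $c^*$ be last among the members of $\mathrm{Ch}\cap \mathrm{De}(c)$ adjacent to $s$. Then $s\prec c^*$, so $s\ast\!\!\to c^*$ and $s\in F(c^*)$. Since $c^*\neq y$, it has a child in $A$. By the choice of $c^*$, that child is nonadjacent to $j$ or to $s$. Hence $c^*\in E$. It follows that
$$|Z|\le(\Delta+1)+|E|(\Delta+1)^2=O(\Delta^4L).$$

*The set $Z$ separates.* Let $t\in A$ be a strict descendant of $j$ that is nonadjacent to $j$. All children in $A$ of a vertex of $C$ belong to $\mathrm{Ch}$, since a child of $j$ that has any other child in $A$ is an exit. This has two consequences. First, all neighbors of $C$ in $A^a$ lie in $N=C\cup Z$. Second, no parent of $t$ lies in $C$.

In $\mathrm{An}(t)^a$, the neighbors of $t$ are its parents. So every path from $j$ to $t$ in that graph passes through $Z-t$. Hence $Z\cap \mathrm{An}(t)-t$ contains a minimal separator of $j$ and $t$. This separator contains an interior vertex $t'$ of a directed path from $j$ to $t$. By Lemma 1(a), $Z\cup\{j,t\}$ yields "if $j\Rightarrow t'$ then $j\Rightarrow t$".

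*The jump.* Start with $t=y$, and replace $t$ by $t'$ until a child of $j$ is reached. The process stops by acyclicity, and all the separators used lie in $Z$. One step shows that $j$ causes this child, and the implications then give $j\Rightarrow y$. ∎

**Lemma 9.** *Let $v_0\to\dots\to v_t$ be an uncovered directed path in a canonical MAG, with $t\ge1$ and $v_t\in \mathrm{An}(y)$. Suppose $v_t=y$ or $t\ge\Delta+1$. Then $O(\Delta^4L)$ variables yield "if $v_1\not\Rightarrow v_0$ then $v_1$ reaches $y$".*

*Proof.* If $t\le\Delta$, take steps along the whole path. Otherwise take steps as far as $v_{\Delta}$, and apply Lemma 7 to $(v_{\Delta-1},v_\Delta,v_{\Delta+1})$. This gives a clean edge $v_\Delta\to c'$ and the conclusion $c'\not\Rightarrow v_\Delta$. By Lemma 8, $c'$ reaches $y$.

In the MAG, $c'$ is a strict descendant of $v_0,\dots,v_\Delta$ and has at most $\Delta$ parents. Let $i<\Delta$ be the largest index with $v_i$ nonadjacent to $c'$. A step along $v_i\to v_{i+1}\to c'$ gives $v_{i+1}\Rightarrow c'$. Since $v_1$ reaches $v_{i+1}$, it reaches $y$. ∎

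#### A.3.2 Getting onto a path

Let $Y$ be the set of vertices that reach $y$ in every member of $\mathcal M$.

**Lemma 10.** *Every $v\in Y-y$ satisfies at least one of the following.*

*(a) There is an invariant edge $v\to w$ with $w\in Y$ such that $O(\Delta^2)$ variables prove $v\Rightarrow w$.*

*(b) There are two uncovered p.d. paths from $v$ to members of $Y$ whose second vertices are distinct and nonadjacent.*

*Proof.* We turn membership in $Y$ into a single edge mark, so that (K4) applies. For $M\in\mathcal M$, form $M^+$ by adding three vertices and the path $y\to a\to b\to z$. Also add $u\to z$ for $u\in \mathrm{An}_M(y)$, and $u\leftrightarrow z$ for all other $u\in V$.

*The graphs $M^+$ are equivalent MAGs.* Each is clearly ancestral. The vertices $a,b$ are never colliders, and $z$ has no children. The only non-neighbor of $z$ is $a$. The only edge between $\{a,b\}$ and $V$ is $y\to a$. It follows that a path violating maximality would lie in $V$, so there is none.

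The same observations show that a discriminating path for a vertex of $V$ lies in $V$. The only new unshielded triples centered in $V$ are non-colliders at $y$ that use the edge $y\to a$. The vertices $a,b,z$ have the same collider status in every $M^+$. By (K3), all the $M^+$ are equivalent. Let $P^+$ be their partial ancestral graph.

*The marks of $P^+$.* Every member of the new class induces a member of $\mathcal M$ on $V$, and every member of $\mathcal M$ has an extension. So $P^+$ agrees with $P$ on $V$.

All arrowheads at $z$ are invariant, by the unshielded colliders $(u,z,b)$. The edge $y\to z$ is invariant too. An arrowhead at $y$ on this edge would force $y\to a\to b\to z$ through three unshielded non-colliders, which is impossible in an ancestral graph. Consequently, for $u\in V$, the edge $u\to z$ is invariant exactly when $u\in Y$.

*The first tail.* Among the invariant edges $v\to w$ with $w\in Y+z$, take the one whose tail is placed first by the rules in (K4). That rule is not R8, since its middle vertex would lie in $Y$ and give an earlier such edge.

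No p.d. path has $z$ in its interior. If the rule is R9, the second vertex of the path is in $V$ and is nonadjacent to $w$. So $w\ne z$ and the path lies in $V$. Together with the edge $(v,w)$, it gives (b).

If the rule is R10, its two paths end in $Y+b$. A path ending at $b$ passes through $y$, where we cut it. This gives (b).

If the rule is R1, with $e\ast\!\!\to v$, then $e\ne z$ because $v\to z$. So $e\in V$, and $w\ne z$. Theorem 1 proves $v\not\Rightarrow e$, and one step proves $v\Rightarrow w$. This gives (a).

If the rule is R4, the path $(d,q_1,\dots,q_r,v,w)$ lies in $V$. Disclose it, together with a separator $W$ of $d$ and $w$ of size at most $\Delta$. The separator contains $v$ and all the $q_i$. Add the certificates from Theorem 1 for the $2r$ arrowheads at the $q_i$ on the path. This takes $O(\Delta^2)$ variables.

Consider the MAG that any rival induces on the disclosed set. It contains the path, with each $q_i$ a collider and adjacent to $w$. If $q_i$ were the first of $q_1,\dots,q_r$ that is not a parent of $w$, the path $(d,q_1,\dots,q_i,w)$ would be open given $W$. So all the $q_i$ are parents of $w$. If $v\not\Rightarrow w$, then also $v\not\Rightarrow q_r$. Then $v$ is a collider, and the whole path is open given $W$. Hence $v\Rightarrow w$, which gives (a). ∎

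**Lemma 11.** *Let $(v_0,\dots,v_t)$ be a p.d. path with $t\ge\Delta$ and $v_t\in Y-y$. Then $O(\Delta^4L)$ variables yield "if $v_i\Rightarrow v_{i+1}$ for all $i<t$, then $v_0\Rightarrow y$".*

*Proof.* Write $v=v_t$. Let $D$ be the set of second vertices of uncovered p.d. paths from $v$ to $y$. In every member of $\mathcal M$, the vertex $v$ has a child in $D$, as a shortest directed path to $y$ shows.

Suppose $d,d'\in D$ are distinct and nonadjacent. Then $(d,v,d')$ is an unshielded non-collider, so Lemma 2(iii) proves "$v\Rightarrow d$ or $v\Rightarrow d'$". Apply Lemma 9 in $M_v$ to both paths.

Otherwise $D$ is a clique. We claim that some $d\in D$ has an invariant arrowhead $v\ast\!\!\to d$. If not, all members of $D+v$ are possible ancestors of one another, so all edges among them have two circles. A canonical MAG that places $D$ before $v$ then has no child of $v$ in $D$, a contradiction.

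For this $d$, Theorem 1 proves $d\not\Rightarrow v$. Lemma 9 in $M_v$ then proves that $d$ reaches $y$. It remains to get from $v_0$ to $d$.

By transitivity, every $v_i$ is a possible ancestor of $d$, while $d$ is a possible ancestor of no $v_i$. So every $v_i$ adjacent to $d$ lies in $F(d)-d$, and there are at most $\Delta$ of these. Let $i<t$ be the largest index with $v_i$ nonadjacent to $d$. The triple $(v_i,v_{i+1},d)$ is unshielded. It is a non-collider because $v_{i+1}$ is a possible ancestor of $d$. One step gives $v_{i+1}\Rightarrow d$. ∎

#### A.3.3 The upper bound

Let $x\Rightarrow y$ be provable, so that $x\in Y$. We build a tree of cases. A case is a sequence $(x=v_0,\dots,v_t)$ that follows p.d. edges and ends in $Y$. It stands for the rivals with $v_i\Rightarrow v_{i+1}$ for all $i<t$. The root is the sequence $(x)$. Sequences with a repeated vertex stand for no rival and are discarded.

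If $v_t=y$, the case is settled. Otherwise, if $t\ge\Delta$, Lemma 11 settles it. In the remaining situation, apply Lemma 10 to $v_t$.

Under (a), disclose the certificate and append $w$ to the sequence.

Under (b), Lemma 2(iii) proves that $v_t$ causes one of the two second vertices, and we treat each path separately. Both paths are directed in $M_{v_t}$ and end at ancestors of $y$. If a path has at least $\Delta+1$ edges, Lemma 9 settles its branch. If it is shorter, take steps along it and append it to the sequence.

Each case has at most two subcases, and each subcase has a longer sequence. So there are fewer than $2^{\Delta+1}$ cases, each using $O(\Delta^4L)$ variables. The union of all these variables proves $x\Rightarrow y$. ∎

#### A.3.4 The lower bound

Let $G$ be as in Example 2. It has width $2$ and at most $2g^g$ vertices. Its edges and moral edges join vertices in the same level or in consecutive levels.

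*The statement is provable.* The first and last children of $x$ in the tree are nonadjacent, since $g\ge3$. By Lemma 2(iii), $x$ causes one of them in every rival of $V$. From either child, follow last children down to level $g$, and then follow the spine to $y$. Preceded by $x$, this is an uncovered directed path. Steps along it give $x\Rightarrow y$.

*Small disclosures fail.* Let $O\supseteq\{x,y\}$ contain at most $g-2$ other variables. One of the levels $1,\dots,g-1$ is disjoint from $O$; call it $\Gamma$. Each $u\in O$ above $\Gamma$ has $g$ disjoint subtrees below it, and $|O-x|\le g-1$. So some directed path from $u$ to $\Gamma$ contains no other vertex of $O$.

Form $G'$ by deleting all edges that enter $\Gamma$ from above. For each $u\in O$ above $\Gamma$, add a new variable $h_u$ whose children are $u$ and the first vertex of $\Gamma$. Then $x\not\Rightarrow y$ in $G'$. We check that $G'$ is a rival of $O$, by comparing a statement $u\perp v\mid W$ within $O$ in the two graphs.

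Suppose all its variables lie above $\Gamma$. The ancestral closure in $G'$ differs from that in $G$ only by sources with a single child in the closure. These do not affect separation.

Suppose instead that some variable lies below $\Gamma$. Because of the spine, both closures contain all of $\Gamma$, and they agree below $\Gamma$. Delete $W$ from the two moral graphs. Three facts then hold in both:

- $\Gamma$ is connected.
- If $u$ or $v$ lies above $\Gamma$, it is connected to $\Gamma$. This uses the undisclosed path in $G$, and the added variable in $G'$.
- The edges with an end below $\Gamma$ are the same, and their other ends lie in or below $\Gamma$.

Hence $u$ and $v$ are connected in one graph exactly when they are connected in the other. So $G'$ is a rival, and the cost is at least $g-1$.

For general $n$, take the largest $g$ with $2g^g\le n$ and add isolated variables. Then $g\sim\log n/\log\log n$. ∎
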